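\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{\textbf{Unique Equilibrium for First-Price Auctions with Heterogeneous Preferences}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study first-price auctions with independent private values in which bidders differ in both their value distributions and their utility functions. We prove that there is at most one equilibrium for any number of bidders, under a single-crossing condition on payoffs and a condition on the distributions near the lowest winning bid. Both conditions hold for all differentiable concave utilities when densities are bounded and bounded away from zero. This removes the three restrictions that Maskin and Riley (2003) impose with more than two bidders: common preferences, nonincreasing absolute risk aversion, and a common highest value. The proof rests on an identity for the total regret between two equilibria. We also show that uniqueness can fail when budgets are private.
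\end{abstract}

\section{Introduction}

Since Vickrey (1961), the first-price auction has been a basic model of competition under private information. With asymmetric bidders, its equilibrium rarely has a closed form and must be computed. A comparison of auction formats or an evaluation of a reserve price then depends on whether the computed equilibrium is the only one. In many applications, bidders differ in more than their value distributions. They have different attitudes toward risk (Guerre, Perrigne, and Vuong, 2009; Campo, 2012), face different financing costs, or receive different bid credits.

For two bidders, Maskin and Riley (2003) prove uniqueness with heterogeneous log-supermodular payoffs. For three or more, they also require that bidders with the same value have the same preferences, that absolute risk aversion be nonincreasing, and that the value distributions share their upper endpoint. Is the equilibrium still unique when many bidders have different preferences?

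The obstacle is that the differential equations given by the first-order conditions no longer describe the equilibrium on their own. A bidder may use low bids, skip an interval on which her rivals compete, and return at higher bids. The point of return is fixed by an indifference between two distant bids. Section \ref{sec:example} shows that this happens with three bidders and constant relative risk aversion.

This paper makes three contributions. First, we derive an identity that compares any two equilibria without describing their supports. We measure the regret, in log payoff, that a type suffers when she uses her bid from one equilibrium against the opponents of the other. If types are weighted by the logarithm of their quantile, the sum of these regrets above any bid equals a boundary term at that bid.

Second, we use the identity to prove uniqueness for any number of bidders (Theorem \ref{thm:main}). Strategies may be mixed, supports may differ, and the tie-breaking rule is arbitrary. If each bidder has a positive chance of a value at or below the reserve price, the distributions can be arbitrary bounded ones. Otherwise we need a local condition at the lowest winning bid, which does not require a mass point.

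Third, we identify a limit to the result. When bidders privately know a budget as well as a value, even two symmetric risk-neutral bidders can have two symmetric equilibria (Proposition \ref{prop:budget}).

\paragraph{Related Literature}
The closest work is Maskin and Riley (2003). Lizzeri and Persico (2000) treat two bidders with interdependent values, and McAdams (2007) treats symmetric bidders with affiliated signals. For asymmetric risk-neutral bidders, uniqueness is proved by Lebrun (1999, 2006) and Bajari (2001), and for discrete values by Wang, Shen, and Zuo (2020). Chawla and Hartline (2013) rule out asymmetric equilibria among symmetric risk-neutral bidders. Jin and Lu (2023) and Hartline, Shah, and vonAllmen (2026) derive structural properties of equilibria, again with quasilinear payoffs. To our knowledge, no earlier theorem covers three or more bidders with general heterogeneous preferences. Existence is established under various conditions by Maskin and Riley (2000), Athey (2001), and Reny and Zamir (2004), and we do not revisit it.

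Adding up the incentive constraints of two equilibria is a classical route to uniqueness (Rosen, 1965; Lasry and Lions, 2007). So is transforming payoffs to reveal a zero-sum structure (Moulin and Vial, 1978). Our identity applies these ideas after taking logarithms of both payoffs and quantiles. The preliminary facts in Lemma \ref{lem:basic}, including the formula for the lowest winning bid, adapt standard arguments of Maskin and Riley (2000, 2003) and Lebrun (1999, 2006).

\section{Preliminaries}

There are $n\ge2$ bidders. Their values are independent and private, and bidder $i$'s value has distribution function $F_i$ on $[0,\bar v]$. The highest bid wins if it is at least the reserve price $r\ge0$. Ties are broken by any rule that depends only on the bids and on independent randomization.

A loser receives zero. A winner with value $v$ and bid $b$ receives $U_i(v,b)$. The value is her willingness to pay, so $U_i(v,v)=0$. As usual, we exclude bids above value. They are weakly dominated and can create additional equilibria even under risk neutrality (Kaplan and Zamir, 2015). An \emph{equilibrium} is a profile of possibly mixed strategies in which almost every type $v$ chooses optimally from $[0,v]$.

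\subsection{Preferences}

\begin{description}
\item[Assumption A] Each $U_i$ is continuous on $\{0\le b\le v\le\bar v\}$. For $b<v$, it is positive and has a continuous partial derivative $\partial_bU_i<0$. For some $\kappa>0$, the function $m_i:=-U_i/\partial_bU_i$ satisfies
\[
m_i(v',b)-m_i(v,b)\ge\kappa(v'-v)\qquad\text{for all } b<v<v'.
\]
\end{description}

This is a uniform version of strict log-supermodularity. It holds with $\kappa=1$ when $U_i(v,b)=u_i(v-b)$ for any continuous, strictly increasing, concave $u_i$ that has $u_i(0)=0$ and is differentiable on $(0,\infty)$. Indeed, for $z<z'$,
\[
\frac{u_i(z')}{u_i'(z')}\ge\frac{u_i(z)+u_i'(z')(z'-z)}{u_i'(z')}\ge\frac{u_i(z)}{u_i'(z)}+z'-z .
\]
It also holds if $U_i$ is twice continuously differentiable with $\partial_bU_i<0$ on the closed domain and $\partial_v\partial_b\log U_i>0$ for $b<v$. In that case $\partial_vm_i$ is continuous, positive for $b<v$, and equal to one at $b=v$.

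We use two consequences. Since $m_i>0$, Assumption A gives $m_i(v,b)\ge\kappa(v-b)$. Hence, for $b<b'<v$,
\begin{equation}\label{eq:loss}
L_i(v;b,b'):=\log\frac{U_i(v,b)}{U_i(v,b')}=\int_b^{b'}\frac{dz}{m_i(v,z)}\le\frac1\kappa\log\frac{v-b}{v-b'} .
\end{equation}
For $v'>v$, we have $1/m_i(v,z)-1/m_i(v',z)\ge\kappa(v'-v)/m_i(v',z)^2$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq:sc}
L_i(v;b,b')-L_i(v';b,b')\ge\frac{\kappa(v'-v)}{b'-b}\,L_i(v';b,b')^2>0 .
\end{equation}

\subsection{The lowest winning bid}

Let $\underline v_i$ be the lowest point of the support of $F_i$, and label the bidders so that $\underline v_1=\max_i\underline v_i$. Write $F_{-i}:=\prod_{j\ne i}F_j$ and
\[
\Pi(b):=U_1(\underline v_1,b)F_{-1}(b),\qquad r\le b\le\underline v_1 .
\]
If $r<\underline v_1$ and $\Pi$ is positive somewhere, let $b_0$ be its largest maximizer, which exists by upper semicontinuity. Otherwise let $b_0:=\max\{r,\underline v_1\}$. We will see that winning bids start at $b_0$ in every equilibrium. Define
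\[
Z:=\{i:F_i(b_0)=0\}.
\]

\begin{description}
\item[Assumption B] There is $\eta>0$ such that the following hold.
\begin{enumerate}
\item[(i)] If $|Z|=1$, then $F_j$ is Lipschitz on $[b_0,b_0+\eta]$ for every $j\notin Z$.
\item[(ii)] If $|Z|\ge2$, then there are $0<\gamma\le\Gamma$ such that, for every $i\in Z$,
\[
\Big(\frac{z'}z\Big)^{\gamma}\le\frac{F_i(b_0+z')}{F_i(b_0+z)}\le\Big(\frac{z'}z\Big)^{\Gamma}\qquad\text{for }0<z<z'\le\eta .
\]
\end{enumerate}
\end{description}

If $|Z|\ge2$, the definition of $b_0$ forces $b_0\ge\underline v_1$, so the ratio in (ii) is well defined. Assumption B requires nothing when $Z$ is empty, and it never restricts the distributions away from $b_0$.

\section{Uniqueness of Equilibrium}

We maintain Assumptions A and B in this section. Omitted proofs are in the Appendix.

\subsection{Equilibrium bids}

Given an equilibrium, let $G_i$ be the distribution function of bidder $i$'s bid, and let $Q_i:=\prod_{j\ne i}G_j$. Because nobody bids above her value, $G_i\ge F_i$.

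\begin{lemma}\label{lem:basic}
Every equilibrium has the following properties.
\begin{enumerate}
\item[(i)] Each $G_i$ is positive and locally Lipschitz on $(b_0,\infty)$.
\item[(ii)] Almost surely, a type $v>b_0$ bids a maximizer of $U_i(v,b)Q_i(b)$ over $b\in[b_0,v)$ and earns the maximum, which is positive. Among these types, higher types bid weakly more. Almost every type $v\le b_0$ earns zero.
\item[(iii)] At most one bidder $i$ has $G_i(b_0)>F_i(b_0)$. If there is such a bidder, then $Z\subseteq\{i\}$.
\end{enumerate}
\end{lemma}

We work with $f_i:=\log G_i$ and $q_i:=\log Q_i=\sum_{j\ne i}f_j$. We index the types above $b_0$ by their \emph{rank} $x\in(\log F_i(b_0),0]$, which is the logarithm of their quantile. The value and the bid of rank $x$ are
\[
v_i(x):=\inf\{v:F_i(v)\ge e^x\},\qquad \beta_i(x):=\inf\{b\ge b_0:G_i(b)\ge e^x\}.
\]
Thus, for $b\ge b_0$, we have $\beta_i(x)\le b$ if and only if $x\le f_i(b)$. A mass point of $F_i$ corresponds to an interval of ranks, so this description includes mixed strategies.

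Let $w_i(x,b):=\log U_i(v_i(x),b)$. By Lemma \ref{lem:basic}(ii),
\begin{equation}\label{eq:opt}
V_i(x):=\max_{b_0\le b<v_i(x)}\big[q_i(b)+w_i(x,b)\big]=q_i(\beta_i(x))+w_i(x,\beta_i(x))
\end{equation}
for almost every rank. It then holds for every rank, since $v_i$ and $\beta_i$ are left-continuous. The function $w_i$ does not depend on the equilibrium.

\subsection{Total regret between two equilibria}

Fix two equilibria, possibly under different tie-breaking rules, and mark the second with tildes. Define
\[
\delta_i:=f_i-\tilde f_i,\qquad \Delta_i:=q_i-\tilde q_i=\sum_{j\ne i}\delta_j,\qquad \varepsilon_i:=V_i-\tilde V_i .
\]
The \emph{regrets} of rank $x$ from using the bid of the other equilibrium are
\begin{equation}\label{eq:regret}
\begin{aligned}
\rho_i(x)&:=V_i(x)-q_i(\tilde\beta_i(x))-w_i(x,\tilde\beta_i(x))=\varepsilon_i(x)-\Delta_i(\tilde\beta_i(x))\ge0,\\
\tilde\rho_i(x)&:=\tilde V_i(x)-\tilde q_i(\beta_i(x))-w_i(x,\beta_i(x))=\Delta_i(\beta_i(x))-\varepsilon_i(x)\ge0 .
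\end{aligned}
\end{equation}
We use these expressions only at bids where $Q_i$ and $\tilde Q_i$ are both positive. For $b>b_0$, the \emph{total regret} from bids above $b$ is
\[
R(b):=\sum_i\left[\int_{f_i(b)}^0\tilde\rho_i(x)\,dx+\int_{\tilde f_i(b)}^0\rho_i(x)\,dx\right].
\]
It is nonnegative and nonincreasing in $b$. Finally, define the oriented integral
\[
T_i(b):=\int_{\tilde f_i(b)}^{f_i(b)}\varepsilon_i(x)\,dx .
\]
Neither $R$ nor $T_i$ changes when the two equilibria are interchanged.

\begin{proposition}[Regret identity]\label{prop:identity}
For every $b>b_0$,
\begin{equation}\label{eq:identity}
R(b)=\sum_iT_i(b)-\sum_{i<j}\delta_i(b)\delta_j(b).
\end{equation}
\end{proposition}

\begin{proof}
Ranks above $\min\{f_i(b),\tilde f_i(b)\}$ have values above $b$. Their payoffs are bounded away from zero in both equilibria, so $\varepsilon_i$ is bounded on these ranks. Changing variables from bids to ranks and using \eqref{eq:regret}, we obtain
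\[
\int_b^\infty\Delta_i\,d\delta_i=\int_{f_i(b)}^0(\varepsilon_i+\tilde\rho_i)\,dx-\int_{\tilde f_i(b)}^0(\varepsilon_i-\rho_i)\,dx .
\]
The right-hand sides sum to $R(b)-\sum_iT_i(b)$. On the left,
\[
\sum_i\Delta_i\,d\delta_i=\sum_{i\ne j}\delta_j\,d\delta_i=d\sum_{i<j}\delta_i\delta_j .
\]
Every $\delta_i$ vanishes above $\bar v$, so the left-hand sides sum to $-\sum_{i<j}\delta_i(b)\delta_j(b)$.
\end{proof}

If total regret is zero, the bids of each equilibrium are optimal in the other. The next lemma shows that the equilibria then coincide, even if types randomize.

\begin{lemma}\label{lem:zero}
If $R(b)=0$ for all $b>b_0$, then $G_i=\tilde G_i$ on $[b_0,\infty)$ for all $i$.
\end{lemma}

\subsection{Regret at the lowest winning bid}

It remains to evaluate \eqref{eq:identity} as $b$ falls to $b_0$. If $Z$ is empty, all logarithms stay finite.

\begin{lemma}\label{lem:none}
If $Z=\emptyset$, then $\lim_{b\downarrow b_0}R(b)\le0$.
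\end{lemma}

If $Z=\{k\}$, then $\delta_k$ may diverge. Its contributions to \eqref{eq:identity} either cancel or have a favorable sign.

\begin{lemma}\label{lem:one}
If $|Z|=1$, then $\liminf_{b\downarrow b_0}R(b)\le0$.
\end{lemma}

The last case includes the familiar model with a common lowest value and no reserve price. Here we first show that total regret is finite. The regret generated near $b_0$ must then vanish, and this forces the boundary terms to vanish as well.

\begin{lemma}\label{lem:many}
If $|Z|\ge2$, then $\liminf_{b\downarrow b_0}R(b)\le0$.
\end{lemma}

We can now state the main theorem.

\begin{theorem}[Uniqueness]\label{thm:main}
Under Assumptions A and B, any two equilibria induce the same joint distribution of $(v_i,\max\{b_i,b_0\})$ for every bidder $i$, and give the same payoff to almost every type. In particular, if $F_i$ is atomless, almost every type above $b_0$ makes the same deterministic bid in all equilibria.
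\end{theorem}

\begin{proof}
The function $R$ is nonnegative and nonincreasing, so Lemmas \ref{lem:none}--\ref{lem:many} imply that it is identically zero. Lemma \ref{lem:zero} gives $G_i=\tilde G_i$ on $[b_0,\infty)$. Hence $\beta_i=\tilde\beta_i$ and $V_i=\tilde V_i$. The conclusions follow from Lemma \ref{lem:basic}(ii).
\end{proof}

Bids below $b_0$ win with probability zero in equilibrium, so they need not be determined.

\begin{corollary}
Suppose that $U_i(v,b)=u_i(v-b)$, where each $u_i$ is continuous, strictly increasing, concave, differentiable on $(0,\infty)$, and zero at zero. The conclusion of Theorem \ref{thm:main} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $F_i(r)>0$ for all $i$.
\item[(ii)] Each $F_i$ either has finite support, or is supported on an interval where, apart from a possible atom at the lower endpoint, it has a density that is bounded and bounded away from zero.
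\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), $b_0=r$ and $Z=\emptyset$. In case (ii), every $F_j$ is Lipschitz immediately to the right of $b_0$. If $|Z|\ge2$, each $i\in Z$ has lower endpoint $b_0$ and no atom there, so $zF_i'(b_0+z)/F_i(b_0+z)$ is bounded and bounded away from zero for small $z$.
\end{proof}

\subsubsection{An example}\label{sec:example}

Let $r=1$, $g=\sqrt{3/8}$, and $p=\sqrt{2/3}$. Bidders 1 and 2 have utility $(v-b)^{1/4}$. Each has value $0$ with probability $g$ and value $2$ otherwise. Bidder 3 is risk neutral with value $5/2$. Write a bid as $1+z$, and consider the distributions
\[
\begin{array}{lll}
0\le z\le\frac34: & G_1=G_2=g(1-z)^{-1/4}, & G_3=p,\\[4pt]
\frac34\le z\le\frac{15}{16}: & G_1=G_2=g(1-\frac23z)^{-1/2}, & G_3=p(1-z)^{-1/4}(1-\frac23z)^{1/2}.
\end{array}
\]
The types with value zero bid zero, and bidder 3 bids the reserve price with probability $p$.

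With value $2$, bidders 1 and 2 earn $gp=1/2$ at every $z\in(0,15/16]$. Bidder 3 earns $9/16$ at $z=0$ and on $[3/4,15/16]$. In between, she earns $\frac38(\frac32-z)/\sqrt{1-z}<9/16$. Thus these distributions form an equilibrium, and Theorem \ref{thm:main} shows that it is unique. Bidder 3's payoff starts to rise at $z=1/2$, but she returns only at $z=3/4$, where it has regained its level at the reserve price.

\section{Private Budgets}

Proposition \ref{prop:identity} relies on types having the same order in every equilibrium. This can fail when a bidder has a second private characteristic. Consider the model of Che and Gale (1998), in which a risk-neutral bidder privately knows both her value and a budget that her bid cannot exceed. Kotowski (2020) finds multiple equilibria in a model of private budgets that allows interdependent values. The following example has independent private values.

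\begin{proposition}\label{prop:budget}
There is a bounded distribution of values and budgets, with atomless budgets, such that the first-price auction between two risk-neutral bidders with independent draws from it has two symmetric pure equilibria with different distributions of the winning bid.
\end{proposition}

In the construction, a group of types either all bid their budgets or all bid much less. When some of them move down, they raise the winning probability at both the low and the high bids of the others. The proportional gain is larger at the low bids, which makes the move self-enforcing. The joint distribution in this example has no density.

\section{Concluding remarks}

We have shown that differences in preferences do not create multiple equilibria in first-price auctions with independent one-dimensional private values, whatever the number of bidders. The argument never has to determine which bidders compete at which bids, because total regret depends only on a boundary term.

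Two questions remain open. We do not know whether Assumption B can be dropped for general preferences. For risk-neutral bidders, the log-concavity condition of Lebrun (2006) admits very thin lower tails that Assumption B(ii) excludes. We also do not know whether a smooth joint density restores uniqueness with private budgets.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Athey, S. (2001). Single crossing properties and the existence of pure strategy equilibria in games of incomplete information. \emph{Econometrica} 69.

Bajari, P. (2001). Comparing competition and collusion: A numerical approach. \emph{Economic Theory} 18.

Campo, S. (2012). Risk aversion and asymmetry in procurement auctions: Identification, estimation and application to construction procurements. \emph{Journal of Econometrics} 168.

Chawla, S. and J. Hartline (2013). Auctions with unique equilibria. \emph{ACM Conference on Electronic Commerce}.

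Che, Y.-K. and I. Gale (1998). Standard auctions with financially constrained bidders. \emph{Review of Economic Studies} 65.

Guerre, E., I. Perrigne, and Q. Vuong (2009). Nonparametric identification of risk aversion in first-price auctions under exclusion restrictions. \emph{Econometrica} 77.

Hartline, J., A. Shah, and M. vonAllmen (2026). Robust analysis of first-price auctions with large supply. arXiv:2611.10294.

Jin, Y. and P. Lu (2023). First price auction is $1-1/e^2$ efficient. \emph{Journal of the ACM} 70.

Kaplan, T. and S. Zamir (2015). Multiple equilibria in asymmetric first-price auctions. \emph{Economic Theory Bulletin} 3.

Kotowski, M. (2020). First-price auctions with budget constraints. \emph{Theoretical Economics} 15.

Lasry, J.-M. and P.-L. Lions (2007). Mean field games. \emph{Japanese Journal of Mathematics} 2.

Lebrun, B. (1999). First price auctions in the asymmetric $N$ bidder case. \emph{International Economic Review} 40.

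Lebrun, B. (2006). Uniqueness of the equilibrium in first-price auctions. \emph{Games and Economic Behavior} 55.

Lizzeri, A. and N. Persico (2000). Uniqueness and existence of equilibrium in auctions with a reserve price. \emph{Games and Economic Behavior} 30.

Maskin, E. and J. Riley (2000). Equilibrium in sealed high bid auctions. \emph{Review of Economic Studies} 67.

Maskin, E. and J. Riley (2003). Uniqueness of equilibrium in sealed high-bid auctions. \emph{Games and Economic Behavior} 45.

McAdams, D. (2007). Uniqueness in symmetric first-price auctions with affiliation. \emph{Journal of Economic Theory} 136.

Moulin, H. and J.-P. Vial (1978). Strategically zero-sum games. \emph{International Journal of Game Theory} 7.

Reny, P. and S. Zamir (2004). On the existence of pure strategy monotone equilibria in asymmetric first-price auctions. \emph{Econometrica} 72.

Rosen, J. B. (1965). Existence and uniqueness of equilibrium points for concave $N$-person games. \emph{Econometrica} 33.

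Vickrey, W. (1961). Counterspeculation, auctions, and competitive sealed tenders. \emph{Journal of Finance} 16.

Wang, Z., W. Shen, and S. Zuo (2020). Bayesian Nash equilibrium in first-price auction with discrete value distributions. \emph{AAMAS}.

\endgroup

\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

\subsection{Proof of Lemma \ref{lem:basic}}

Let $c:=\max\{r,\inf\{b:\prod_iG_i(b)>0\}\}$. We prove the claims with $c$ in place of $b_0$, and then show that $c=b_0$. All $G_i$ are positive above $c$, and almost surely no bid below $c$ wins.

\paragraph{Optimal bids.}
A bid $b\ge r$ wins with probability at most $Q_i(b)$, and any higher bid wins with probability at least $Q_i(b)$. The supremum of the payoffs available to a type $v\ge r$ is therefore
\[
P_i(v):=\max_{r\le b\le v}U_i(v,b)Q_i(b).
\]
This function is continuous, and it is positive for $v>c$. Hence, almost surely, a type $v>c$ bids a maximizer $b\in[c,v)$ and wins with probability exactly $Q_i(b)>0$. Almost every type $v\le c$ earns zero. If types $c<v<v'$ chose optimal bids in strictly decreasing order, adding their incentive constraints in logarithms would contradict \eqref{eq:sc}. This proves (ii).

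For $c'>c$, the payoff $P_i$ is bounded away from zero on $[c',\bar v]$. Since $U_i$ is uniformly continuous and zero on the diagonal, there is $\sigma(c')>0$ such that
\begin{equation}\label{eq:shade}
v-b\ge\sigma(c')\quad\text{whenever a bid } b\ge c' \text{ is optimal for a type } v.
\end{equation}

\paragraph{Atoms.}
Two bidders cannot both have a positive mass of types $v>b$ bidding the same $b\ge c$. Each would have to win almost surely whenever no rival bids above $b$, and with positive probability they would face each other in this event.

If $G_i(c)>F_i(c)$, a positive mass of $i$'s types above $c$ bid $c$. So there is at most one such $i$. She has $Q_i(c)>0$, and hence $F_j(c)=G_j(c)>0$ for $j\ne i$. This proves (iii).

Suppose that $G_i$ has an atom at $b>c$. By \eqref{eq:shade} and the argument above, no rival has an atom there. Each $Q_j$ with $j\ne i$ jumps at $b$. By \eqref{eq:shade} and uniform continuity, there is $h>0$ such that every bid of $j$ in $(b-h,b)$ could be improved by bidding slightly above $b$. Thus $Q_i(b-h)=Q_i(b)$, and bidder $i$ gains by lowering her bid. Therefore there are no atoms above $c$.

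\paragraph{Lipschitz continuity.}
Take $c<c'\le b<b'\le b+\sigma(c')/2$, and suppose that some $G_i$ increases on $[b,b']$. Let $a_j:=\inf\{z>b:G_j(z)>G_j(b)\}$ and $a:=\min_ja_j$. At least two bidders have $a_j=a$. Otherwise one bidder would place positive mass on an interval where her winning probability is constant.

For each of these two bidders, $a$ is a limit of optimal bids, so it is optimal for some type $v\ge a+\sigma(c')$. By \eqref{eq:loss},
\[
q_j(b')-q_j(b)=q_j(b')-q_j(a)\le L_j(v;a,b')\le\frac{2(b'-b)}{\kappa\,\sigma(c')} .
\]
Every $f_i$ is a summand of at least one of these two functions $q_j$. This proves (i).

\paragraph{The equality $c=b_0$.}
Since $G_i\ge F_i$, we have $c\le\max\{r,\underline v_1\}$. This settles the case $\underline v_1\le r$, so assume $r<\underline v_1$.

If $c=\underline v_1$, almost every type $v$ of bidder 1 earns at most $U_1(v,c)$. By continuity, $P_1(\underline v_1)=0$. Since $Q_1\ge F_{-1}$, the function $\Pi$ vanishes, and $b_0=\underline v_1=c$.

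If $c<\underline v_1$, monotonicity implies that $(\underline v_1,c)$ is in the support of bidder 1's value and bid. Hence $P_1(\underline v_1)=U_1(\underline v_1,c)Q_1(c)>0$. As $F_1(c)=0$, part (iii) gives $Q_1(c)=F_{-1}(c)$. Thus
\[
\Pi(c)=P_1(\underline v_1)\ge U_1(\underline v_1,b)Q_1(b)\ge\Pi(b)\qquad\text{for } r\le b\le\underline v_1 .
\]
Suppose that $b>c$ also maximizes $\Pi$. Then $G_j(b)=F_j(b)$ for all $j\ne1$, so their bids at or below $b$ come from values at or below $b$. By \eqref{eq:shade}, $Q_1(b-h)=Q_1(b)$ for small $h>0$. The bid $b-h$ then contradicts the definition of $P_1(\underline v_1)$. So $c$ is the largest maximizer of $\Pi$. \qed

\subsection{Proof of Lemma \ref{lem:zero}}

If $R$ vanishes, then for $(df_i+d\tilde f_i)$-almost every $b>b_0$, some type $v>b$ of bidder $i$ finds $b$ optimal in both equilibria. Let $A(b):=\{i:f_i'(b)+\tilde f_i'(b)>0\}$. By Lemma \ref{lem:basic}(i), at Lebesgue-almost every $b>b_0$, the first-order conditions give
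\[
q_i'(b)=\frac1{m_i(v,b)}=\tilde q_i'(b)>0\qquad\text{for every } i\in A(b).
\]
Put $\delta:=\sum_j\delta_j$. Then $\delta_i'=\delta'$ for $i\in A(b)$, and $\delta_i'=0$ otherwise. Summing over $i$ gives $(|A(b)|-1)\delta'=0$. The set $A(b)$ cannot be a singleton $\{i\}$, because then $q_i'(b)=0$. Hence $\delta'=0$, and every $\delta_i'$ is zero almost everywhere. Each $\delta_i$ is locally Lipschitz and vanishes above $\bar v$, so it vanishes on $(b_0,\infty)$. Right-continuity gives $G_i(b_0)=\tilde G_i(b_0)$. \qed

\subsection{Proof of Lemma \ref{lem:none}}

Since $G_i,\tilde G_i\ge F_i(b_0)>0$, each $\Delta_i$ is bounded on $[b_0,\infty)$. By \eqref{eq:regret}, each $\varepsilon_i$ is bounded too. The right-hand side of \eqref{eq:identity} therefore extends continuously to $b_0$.

If $\delta_i(b_0)>0$, the ranks between $\tilde f_i(b_0)$ and $f_i(b_0)$ have $\beta_i(x)=b_0$, so $\varepsilon_i(x)\le\Delta_i(b_0)$. Hence $T_i(b_0)\le\delta_i(b_0)\Delta_i(b_0)$. Interchanging the equilibria gives the same inequality when $\delta_i(b_0)<0$. Since $\sum_i\delta_i\Delta_i=2\sum_{i<j}\delta_i\delta_j$, we obtain
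\[
\lim_{b\downarrow b_0}R(b)\le\sum_{i<j}\delta_i(b_0)\delta_j(b_0).
\]
By Lemma \ref{lem:basic}(iii), at most one $\delta_i(b_0)$ is positive and at most one is negative. The last sum is therefore nonpositive. \qed

\subsection{Proof of Lemma \ref{lem:one}}

Let $Z=\{k\}$. Lemma \ref{lem:basic}(iii) gives $G_j(b_0)=\tilde G_j(b_0)=F_j(b_0)>0$ for $j\ne k$. Hence $\delta_j(b)\to0$ for $j\ne k$, and $\Delta_k(b)\to\Delta_k(b_0)=0$, as $b\downarrow b_0$. Rewrite \eqref{eq:identity} as
\begin{equation}\label{eq:one}
R=T_k+\sum_{j\ne k}(T_j-\delta_j\Delta_j)+\sum_{i<j;\ i,j\ne k}\delta_i\delta_j .
\end{equation}
The last sum tends to zero.

\paragraph{The bidders $j\ne k$.}
By symmetry, suppose that $\delta_j(b)>0$. A rank $x\in(\tilde f_j(b),f_j(b))$ has $\beta_j(x)\le b<\tilde\beta_j(x)<v_j(x)$. By \eqref{eq:opt},
\[
V_j(x)\le q_j(b)+w_j(x,\beta_j(x)),\qquad \tilde V_j(x)\ge\tilde q_j(b)+w_j(x,b).
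\]
Together with \eqref{eq:loss}, these give $\varepsilon_j(x)-\Delta_j(b)\le\kappa^{-1}\log[\bar v/(v_j(x)-b)]$.

The function $\log F_j$ is bounded above $b_0$ and Lipschitz on $[b_0,b_0+\eta]$. So there is a constant $C$ such that, for all $b<b_0+\eta/2$,
\[
x-\tilde f_j(b)\le\log F_j(v_j(x))-\log F_j(b)\le C\,(v_j(x)-b).
\]
Consequently,
\[
T_j(b)-\delta_j(b)\Delta_j(b)\le\frac1\kappa\int_0^{|\delta_j(b)|}\log\frac{C\bar v}{y}\,dy\longrightarrow0 .
\]

\paragraph{Bidder $k$.}
If $\delta_k$ has zeros arbitrarily close to $b_0$, then $T_k=0$ at those points, and \eqref{eq:one} proves the lemma. Otherwise we may assume that $\delta_k>0$ on some interval $(b_0,b_1)$.

For $b\in(b_0,b_1)$, let $I_b:=(\tilde f_k(b),f_k(b))$. If $x<x'$ lie in $I_b$, then $\beta_k(x')\le b<\tilde\beta_k(x)$. By \eqref{eq:opt} and \eqref{eq:sc},
\begin{align*}
V_k(x')-V_k(x)&\le w_k(x',\beta_k(x'))-w_k(x,\beta_k(x'))\\
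&\le w_k(x',\tilde\beta_k(x))-w_k(x,\tilde\beta_k(x))\le\tilde V_k(x')-\tilde V_k(x).
\end{align*}
Thus $\varepsilon_k$ is nonincreasing on each $I_b$. The endpoints of these nonempty open intervals are continuous in $b$, so their union $I$ is an interval on which $\varepsilon_k$ is nonincreasing.

Fix $x\in I$. For every $b$ close enough to $b_0$, there is $x_b\in I_b$ with $x_b\le x$. Since $\beta_k(x_b)\in[b_0,b]$, inequality \eqref{eq:regret} gives
\[
\varepsilon_k(x)\le\varepsilon_k(x_b)\le\Delta_k(\beta_k(x_b))\longrightarrow0 .
\]
Hence $T_k\le0$ on $(b_0,b_1)$, and \eqref{eq:one} again proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:many}}

Measure values and bids from $b_0$, so that $b_0=0$. By Lemma \ref{lem:basic}(iii), $G_i(0)=\tilde G_i(0)=F_i(0)$ for all $i$. We write $C$ for positive constants that do not depend on $b$. Each product $F_{-i}$ contains a factor from $Z$, and its factors outside $Z$ are bounded away from zero. Assumption B(ii) therefore gives
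\begin{equation}\label{eq:power}
C^{-1}(z'/z)^\gamma\le F_{-i}(z')/F_{-i}(z)\le C(z'/z)^{n\Gamma}\qquad\text{for } 0<z<z'\le\eta .
\end{equation}

\paragraph{Step 1: Total regret is finite.}
We first show that, in either equilibrium,
\begin{equation}\label{eq:comparable}
F_i(b)\le G_i(b)\le CF_i(b)\qquad\text{for all } i \text{ and all } b>0 .
\end{equation}
It suffices to consider small $b$. For $i\in Z$, the rank $\log F_i(2b)$ has value $2b$, and its bid $s_i$ satisfies $G_i(s_i)=F_i(2b)$. Choose $k\in Z$ with the lowest $s_k$. Then $Q_k(s_k)\le CF_{-k}(2b)$. This type does not gain by bidding $b$, so \eqref{eq:loss} and \eqref{eq:power} give
\[
Q_k(b)\le2^{1/\kappa}Q_k(s_k)\le CF_{-k}(b).
\]
As $G_j\ge F_j$ for all $j$, this proves \eqref{eq:comparable} at $b$ for $i\ne k$.

Next let $v:=v_k(f_k(b))$. This value tends to zero with $b$, satisfies $F_k(v)=G_k(b)$, and bids at most $b$. If $v>2b$, it does not gain by bidding $v/2$, so
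\[
F_{-k}(v/2)\le Q_k(v/2)\le2^{1/\kappa}Q_k(b)\le CF_{-k}(b).
\]
By \eqref{eq:power}, $v\le Cb$ in either case. Hence $G_k(b)\le CF_k(b)$, which completes \eqref{eq:comparable}.

It follows that all $\delta_i$ and $\Delta_i$ are bounded. Every rank bids strictly above zero in both equilibria, so \eqref{eq:regret} shows that all $\varepsilon_i$ are bounded. By \eqref{eq:identity}, $R$ is bounded. Thus $\rho_i$ and $\tilde\rho_i$ are integrable over all ranks.

\paragraph{Step 2: The differences vanish on average.}
We claim that, for every fixed $M>1$ and every $j$,
\begin{equation}\label{eq:average}
\int_b^{Mb}|\delta_j|\,d(q_j+\tilde q_j)\longrightarrow0\qquad\text{as } b\downarrow0 .
\end{equation}
By \eqref{eq:power} and \eqref{eq:comparable}, the measure $d(q_j+\tilde q_j)$ has bounded mass on $[b,Mb]$. For $j\notin Z$, the claim follows from $\delta_j\to0$.

Let $j\in Z$ and fix $h>0$. The number $(\delta_j(z)-h)^+$ is the length of the set of ranks $x$ with $\beta_j(x+h)\le z<\tilde\beta_j(x)$. For $z\in[b,Mb]$, both $x$ and $x+h$ then lie in $X_b:=[\tilde f_j(b),f_j(Mb)]$. This interval has bounded length and moves to $-\infty$ as $b\downarrow0$.

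Take such a rank. Write $s:=\beta_j(x+h)<s':=\tilde\beta_j(x)$, $v:=v_j(x)$, $v':=v_j(x+h)$, and $L':=L_j(v';s,s')$. Rank $x+h$ prefers $s$ to $s'$ in the first equilibrium. In the second, she gains at most $\tilde\rho_j(x+h)$ by moving from $s$ to $s'$. Hence
\begin{equation}\label{eq:increments}
q_j(s')-q_j(s)\le L',\qquad \tilde q_j(s')-\tilde q_j(s)\le L'+\tilde\rho_j(x+h).
\end{equation}
Rank $x$ could bid $s$ in the first equilibrium. Using \eqref{eq:increments} and \eqref{eq:sc}, we get
\[
\rho_j(x)\ge L_j(v;s,s')-L'\ge\frac{\kappa(v'-v)}{s'-s}L'^2\ge\frac{\kappa h}{\Gamma}L'^2 .
\]
The last inequality uses $s'-s\le v$ and $v'\ge e^{h/\Gamma}v$, which follows from Assumption B(ii). Fubini's theorem and \eqref{eq:increments} now give
\[
\int_b^{Mb}(\delta_j-h)^+\,d(q_j+\tilde q_j)\le\int_{X_b}\left[2\sqrt{\frac{\Gamma\rho_j(x)}{\kappa h}}+\tilde\rho_j(x)\right]dx .
\]
The right-hand side tends to zero by Step 1 and the Cauchy--Schwarz inequality. Interchanging the equilibria gives the same conclusion for $(-\delta_j-h)^+$. Since $h$ is arbitrary, \eqref{eq:average} follows.

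\paragraph{Step 3: The boundary terms vanish.}
For $i\notin Z$, we have $T_i(b)\to0$ because $\varepsilon_i$ is bounded and $\delta_i\to0$. For $i\in Z$, use \eqref{eq:comparable} and Assumption B(ii) to choose $M$ such that, for all small $b$,
\[
f_i(b/M)\le\tilde f_i(b)\le f_i(Mb)\qquad\text{and}\qquad f_i(Mb)-f_i(b)\ge1 .
\]
By \eqref{eq:regret},
\[
|T_i(b)|\le\int_{b/M}^{Mb}|\Delta_i|\,df_i+\int_{f_i(b/M)}^{f_i(Mb)}\tilde\rho_i(x)\,dx .
\]
The first term tends to zero by \eqref{eq:average}, since $|\Delta_i|\,df_i\le\sum_{j\ne i}|\delta_j|\,dq_j$. The second tends to zero by Step 1.

Finally, fix $k\in Z$. Boundedness gives $|\sum_{i<j}\delta_i\delta_j|\le C\sum_{j\ne k}|\delta_j|$. By \eqref{eq:average}, the integral of this bound against $df_k$ over $[b,Mb]$ tends to zero, while $df_k$ has mass at least one there. Hence $\sum_{i<j}\delta_i\delta_j\to0$ along a sequence of bids tending to zero. By \eqref{eq:identity}, $R$ tends to zero along that sequence. \qed

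\subsection{Proof of Proposition \ref{prop:budget}}

Let $r=0$, let $\tau>0$ be small, and put $J(y):=y^2/32$. Define
\[
H(b):=\begin{cases} b/8 & \text{if } 0\le b\le 3/2,\\ \min\{3/16+2(b-3/2),\,1-J(\tau)\} & \text{if } b>3/2.\end{cases}
\]
There are two groups of types. The first has mass $1-J(\tau)$ and value $10$, and mass $H(b)$ of it has a budget at most $b$. These budgets are below $2$. If this group bids its budgets, the opposing bid distribution $G$ increases at rate at least $1/8$ on the support of $H$. Then $(10-b)G(b)$ is increasing there, so bidding the budget is optimal for this group.

The second group is indexed by $y\in[0,\tau]$, with mass $J(y)$ on $[0,y]$. Put
\[
K(y):=\frac{1+y}8+J(y),\qquad v(y):=1+y+\frac{K(y)}{K'(y)},\qquad P(y):=(v(y)-1-y)K(y).
\]
Then $v(0)=2$, $v'(0)=3/2$, $P(0)=1/8$, and $P'=Kv'$. Type $y$ has value $v(y)$. Her budget $\omega(y)\in(3/2,8/5)$ solves
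\begin{equation}\label{eq:budget}
(v(y)-\omega)\,(H(\omega)+J(\tau))=P(y).
\end{equation}
At $y=\tau=0$, the left-hand side has a positive derivative in $\omega$ on $[3/2,8/5]$ and rises from $3/32$ to $31/200$. So \eqref{eq:budget} has a unique solution in this interval for small $\tau$. Since $H(\omega)\ge3/16>K(y)$, implicit differentiation gives $\omega'(y)<0$. In particular, budgets are atomless.

\paragraph{First equilibrium.}
Let type $y$ bid $1+y$. The bid distribution is $G(b)=H(b)+J(\min\{(b-1)^+,\tau\})$. For small $\tau$, the function $b+G(b)/G'(b)$ is increasing on $(0,3/2)$. It equals $v(y)$ at $b=1+y$, where we use the left derivative at $1+\tau$. Hence $1+y$ is type $y$'s best bid in $[0,3/2]$, with payoff $P(y)$. On $[3/2,\omega(y)]$, her payoff increases to $P(y)$ by \eqref{eq:budget}. Her bid is therefore optimal.

\paragraph{Second equilibrium.}
Let type $y$ bid $\omega(y)$. On $[3/2,8/5]$, the bid distribution is at most $H+J(\tau)$ and increases at rate at least $2$, so her payoff is increasing there for small $\tau$. Since $\omega$ is decreasing, her payoff at her budget is
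\[
P(y)-(v(y)-\omega(y))J(y)\ge P(y)-\tfrac23J(y).
\]
Her best payoff on $[0,3/2]$ is $v(y)^2/32$. The difference $P-v^2/32$ vanishes at zero and has derivative $v'(K-v/16)=\frac3{64}y+O(y^2)$. Hence
\[
P(y)-v(y)^2/32=\tfrac34J(y)+O(y^3)\ge\tfrac23J(y)
\]
for small $\tau$. Bidding the budget is therefore optimal.

The winning bid is at most $3/2$ with probability $(3/16+J(\tau))^2$ in the first equilibrium and $(3/16)^2$ in the second. \qed

\end{document}
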